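\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,braket}
\usepackage[colorlinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{Optimization Using Adaptive Locally-Quantum Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shutty et al.\ \cite{S26} combined Regev's reduction with fine-grained unambiguous measurements (FGUM) to optimize $D$-regular max-$k$-XORSAT on Gallager's ensemble. Their algorithm and its classical counterpart, Turbo Prange, have the best known performance when $k$ is comparable to $D$. Here we surpass both with an adaptive locally-quantum decoder, in which earlier measurement outcomes determine the bases of later measurements. We prove that it raises the satisfied fraction at all four benchmark pairs $(k,D)$ where FGUM was the leader. When $k/D\to R\in(0,1)$, FGUM exceeds Prange's algorithm by $(1-R)/\sqrt{2\pi D}$ to leading order, and our decoder replaces $1-R$ by $2(1-\sqrt R)$. We do not obtain quantum advantage, since we also give a classical algorithm that ties the new decoder. By combining Gaussian elimination with incremental message passing we then raise the coefficient classically to a value $g(R)$ that is at least $(1-o(1))\sqrt{\pi\ln\ln(1/R)}$ as $R\to0$. The gain over Prange's algorithm can thus exceed that of FGUM by an arbitrarily large factor.
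\end{abstract}

\section{Introduction}

Sparse systems of linear equations over $\F_2$ are a standard testing ground for quantum optimization. In $D$-regular max-$k$-XORSAT one is given $\bv v\in\F_2^m$ and a matrix $B\in\F_2^{m\times n}$ with $k$ ones per row and $D$ ones per column. The goal is to satisfy as many equations of $B\bv x=\bv v$ as possible. We take $3\le k<D$, draw $B$ from Gallager's ensemble and $\bv v$ uniformly, and write $R=k/D=n/m$. The \emph{score} of an algorithm is the limit inferior, as $m\to\infty$, of its expected fraction of satisfied constraints. Prange's algorithm \cite{P62} solves a maximal independent set of equations and scores about $(1+R)/2$.

Decoded Quantum Interferometry \cite{JSW25} and Regev's reduction \cite{CLZ22,CT24} turn this problem into one of decoding an LDPC code under coherent noise. Shutty et al.\ \cite{S26}, building on \cite{BC25}, decoded by measuring the qubits of a family of disjoint parity checks and then applying Gaussian elimination. The resulting algorithm, Regev+FGUM, leads their benchmark at $(k,D)=(5,6),(6,7),(6,8),(7,8)$, where it is tied by their classical Turbo Prange heuristic. They suggested adaptive strategies as a possible way forward.

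Subsequent work has mostly concerned noise that acts independently on each bit. Affine filtering \cite{MSPJ26} optimizes the local measurement for such noise. Belief propagation with quantum messages (BPQM) is now known to have vanishing block error, and its computed scores lie within roughly one percent of simulated annealing \cite{MPRP26}. Its threshold equals the tree reconstruction threshold \cite{JNZ26,A26}, which no local decoder can pass when the amplitudes depend only on the number of violated constraints \cite{A26}. Our amplitudes depend on $B$, so that bound does not apply here. To our knowledge, the scores of \cite{S26} have remained the best available at the four pairs above and for large $D$ at fixed $R$.

Our first result improves on them. FGUM uses one of the $k$ layers of parity checks, and therefore measures blocks of exactly $D$ qubits. We use every layer. Once some bits of a check have been decoded, its other bits form a shorter block of known parity, and shorter blocks turn out to be more efficient. We call this decoder adaptive FGUM (AFGUM). Table~\ref{tab:scores} shows its scores. The rank threshold in \cite{S26} is estimated by counting equations, whereas we prove the rank bound that we need. Our entries are therefore theorems, and we use no simulations.

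\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(k,D)$ & Best of Prange, annealing, & Regev+FGUM and & Regev+AFGUM\\
 & DQI+BP and QAOA & Turbo Prange & (Theorem~\ref{thm:finite})\\
\hline
$(5,6)$ & 0.9190 & 0.9312 & \textbf{0.9353}\\
$(6,7)$ & 0.9286 & 0.9427 & \textbf{0.9439}\\
$(6,8)$ & 0.8875 & 0.8962 & \textbf{0.9012}\\
$(7,8)$ & 0.9375 & 0.9481 & \textbf{0.9504}\\
\hline
\end{tabular}
\caption{\label{tab:scores} Scores at the four pairs where Regev+FGUM leads in \cite{S26}. The two middle columns are quoted from that paper. The last column gives proved lower bounds.}
\end{table}

The improvement is clearest when $k/D\to R$ and $D\to\infty$. The scores then take the form
\begin{equation}\label{eq:form}
\frac{1+k/D}{2}+\frac{G+o(1)}{\sqrt{2\pi D}} .
\end{equation}
FGUM has $G\le1-R$, and AFGUM reaches $G=2(1-\sqrt R)$. Our second result is a classical algorithm that reaches a coefficient $g(R)$, given by a variational formula, with
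\[
\frac{g(R)}{1-R}\to\infty\quad\text{as }R\to0 .
\]
It sets aside a small fraction of the variables, solves the equations that avoid them, and optimizes the set-aside variables by message passing. No method of optimizing those variables, classical or quantum, can give more than $G=\ln(1/R)$. For $R\ge1/2$ we come within five percent of that ceiling (Table~\ref{tab:constants}).

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$R$ & $3/4$ & $1/2$ & $1/4$ & $1/10$ & $R\to0$\\
\hline
Regev+FGUM and Turbo Prange & 0.250 & 0.500 & 0.750 & 0.900 & $1$\\
Regev+AFGUM (Theorem~\ref{thm:large}) & 0.267 & 0.585 & 1.000 & 1.367 & $2$\\
Message passing (Theorem~\ref{thm:mp}) & \textbf{0.285} & \textbf{0.661} & \textbf{1.163} & \textbf{1.504} & $\sqrt{\pi\ln\ln(1/R)}$\\
Ceiling (Proposition~\ref{prop:ceiling}) & 0.288 & 0.694 & 1.387 & 2.303 & $\ln(1/R)$\\
\hline
\end{tabular}
\caption{\label{tab:constants} The coefficient $G$ in \eqref{eq:form}. The second and third rows are lower bounds. The last row bounds every way of setting the reserved variables in \S\ref{sec:mp}.}
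\end{table}

As in \cite{CT24,S26}, the quantum algorithm has a classical counterpart, which we give in \S\ref{sec:classical}. We therefore make no claim of quantum advantage. We also do not improve on simulated annealing at the other eleven benchmark pairs.

Several of our ingredients come from earlier work. The block measurement is the successful branch of the FGUM of \cite{BC25,S26}, with one added sign. Measurements that depend on earlier outcomes appear in the filtering method of \cite{CLZ22}. Splitting a sparse system into a triangular part and a part left for elimination is familiar from LDPC encoding \cite{RU01}. Incremental message passing and its martingale description are due to Montanari \cite{M19} and El Alaoui, Montanari and Sellke \cite{AMS21}. It was extended to external fields in \cite{Se21} and to sparse instances in \cite{AMS23,CHM23}. The new points are the layered decoder, its rank analysis, and the composition of elimination with message passing so that their gains add.

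\section{Regev's Reduction and the Quantum Decoding Problem}

In Gallager's ensemble the variables form $k$ \emph{layers} of $m/D$ variables each. Let $N(i)\subset[m]$ be the set of constraints containing variable $i$. Within a layer, the sets $N(i)$ form a uniformly random ordered partition of $[m]$ into blocks of size $D$. Different layers are independent. The dual code is
\[
C^\perp=\{\bv d\in\F_2^m:B^T\bv d=\bv 0\}
=\Big\{\bv d:\sum_{a\in N(i)}d_a=0\ \text{ for all } i\Big\}.
\]
Let $P:\F_2^m\to\mathbb C$ have unit norm. It may depend on $B$ but not on $\bv v$. Up to a Hadamard transform, the quantum decoding problem is to recover a uniformly random $\bv d\in C^\perp$ from
\begin{equation}\label{eq:state}
\ket{\psi_{\bv d}}=\sum_{\bv y\in\F_2^m}(-1)^{\bv d\cdot\bv y}P(\bv y)\ket{\bv y}.
\end{equation}
We use the following guarantee \cite[Corollary 1]{S26}. If a decoder succeeds with probability $1-\epsilon$, then Regev's reduction outputs an assignment whose satisfied fraction, averaged over $\bv v$, is at least
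\begin{equation}\label{eq:regev}
1-\frac1m\sum_{\bv y}|P(\bv y)|^2\,|\bv y|-2\sqrt\epsilon .
\end{equation}
Here $|\bv y|$ is the Hamming weight. The reduction runs in polynomial time if the decoder and the preparation of $\ket{\psi_{\bv 0}}$ do.

\section{Adaptive Fine-Grained Measurements (AFGUM)}\label{sec:afgum}

The blocks to be measured are selected by a classical procedure that looks only at $B$.

\begin{definition}\label{def:schedule}
A \emph{schedule} is an array of probabilities $p_{j,\ell}$, for $1\le j\le k$ and $0\le\ell\le D$. Start from the set $L_0=[m]$ of \emph{live} constraints. For $j=1,\dots,k$, independently \emph{reserve} each variable $i$ of layer $j$ with probability $p_{j,\ell}$, where $\ell=|N(i)\cap L_{j-1}|$ is its \emph{live degree}. A reserved variable \emph{owns} the block $O_i=N(i)\cap L_{j-1}$. Obtain $L_j$ by deleting these blocks from $L_{j-1}$. Let $F$ be the set of all reserved variables, and let $L=L_k$.
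\end{definition}

The blocks $O_i$ and the set $L$ partition $[m]$, and no constraint in $L$ contains a reserved variable. Let $B_L$ be the submatrix with rows in $L$. Let $L'\subseteq L$ index a maximal linearly independent set of these rows.

For $\ell\ge1$, let $I_\ell\subset\F_2^\ell$ contain one string of minimum weight from each complementary pair $\{\bv y,\bv y+1^\ell\}$. The mean weight of a string in $I_\ell$ is
\[
u_\ell=\frac{\ell-\mu_\ell}{2},\qquad \mu_\ell=\E\,|J_1+\dots+J_\ell|,
\]
where the $J$'s are independent uniform signs. Empty blocks are ignored, and $u_0=\mu_0=0$. We take $P$ to be the normalized indicator function of
\begin{equation}\label{eq:P}
\big\{\bv y:\ \bv y_{L'}=\bv 0,\ \ \bv y_{O_i}\in I_{|O_i|}\text{ for all }i\in F\big\}.
\end{equation}
The state \eqref{eq:state} is then a tensor product over the blocks $O_i$ and the individual qubits of $L$. In particular $\ket{\psi_{\bv 0}}$ is easy to prepare. The decoder has three steps.

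\medskip\noindent\textbf{Step 1: Measure the blocks, one layer at a time.} Let $i$ be a reserved variable in layer $j$, with $|O_i|=\ell$. Every element of $N(i)\setminus O_i$ lies in a block from an earlier layer, so its bit has already been decoded. The parity check of $i$ therefore tells us
\[
\pi_i:=\sum_{a\in O_i}d_a=\sum_{a\in N(i)\setminus O_i}d_a .
\]
Apply to the block the unitary defined, for $\bv y\in I_\ell$, by
\[
\ket{\bv y}\mapsto\frac{\ket{\bv y}+(-1)^{\pi_i}\ket{\bv y+1^\ell}}{\sqrt2},\qquad
\ket{\bv y+1^\ell}\mapsto\frac{\ket{\bv y}-(-1)^{\pi_i}\ket{\bv y+1^\ell}}{\sqrt2}.
\]
Since $\bv d_{O_i}\cdot(\bv y+1^\ell)=\bv d_{O_i}\cdot\bv y+\pi_i$, its effect on the block is
\[
2^{-(\ell-1)/2}\sum_{\bv y\in I_\ell}(-1)^{\bv d_{O_i}\cdot\bv y}\ket{\bv y}\ \longmapsto\
2^{-\ell/2}\sum_{\bv y\in\F_2^\ell}(-1)^{\bv d_{O_i}\cdot\bv y}\ket{\bv y}.
\]
A measurement in the Hadamard basis now returns $\bv d_{O_i}$ with certainty.

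\medskip\noindent\textbf{Step 2: Measure $L\setminus L'$.} Each qubit $a\in L\setminus L'$ is in the state $(\ket0+(-1)^{d_a}\ket1)/\sqrt2$, from which we read $d_a$.

\medskip\noindent\textbf{Step 3: Solve for the remaining bits.} The only unknowns left in $B^T\bv d=\bv 0$ are $\bv d_{L'}$. The rows indexed by $L'$ are independent, so Gaussian elimination determines them uniquely.

\section{Analysis of AFGUM}

Let $b_\ell(\lambda)=\binom D\ell\lambda^\ell(1-\lambda)^{D-\ell}$. For a given schedule, set $\lambda_0=1$ and
\begin{equation}\label{eq:recursion}
r_{j,\ell}=\frac{p_{j,\ell}\,b_\ell(\lambda_{j-1})}{D},\qquad
\lambda_j=\lambda_{j-1}-\sum_\ell\ell\,r_{j,\ell},\qquad
\lambda=\lambda_k,\qquad \rho=\sum_{j,\ell}r_{j,\ell}.
\end{equation}
We always assume $\lambda>0$. By Lemma~\ref{lem:lln} below, layer $j$ contributes $(r_{j,\ell}+o(1))m$ blocks of size $\ell$. Thus $\lambda$ and $\rho$ are the limits of $|L|/m$ and $|F|/m$. Define the rank deficiency
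\[
\nu=\limsup_{m\to\infty}\frac1m\,\E\big[\,|L|-\rank B_L\,\big].
\]

\begin{theorem}\label{thm:score}
For every schedule, Regev+AFGUM runs in polynomial time and has score at least
\begin{equation}\label{eq:score}
1-\sum_{j,\ell}r_{j,\ell}\,u_\ell-\frac\nu2
\ =\ \frac{1+\lambda}2+\frac12\sum_{j,\ell}r_{j,\ell}\,\mu_\ell-\frac\nu2 .
\end{equation}
\end{theorem}
\begin{proof}
The decoder is efficient and never fails, so \eqref{eq:regev} applies with $\epsilon=0$. The mean weight of a string in \eqref{eq:P} is
\begin{equation}\label{eq:violated}
\sum_{i\in F}u_{|O_i|}+\tfrac12\big(|L|-\rank B_L\big).
\end{equation}
Averaging over $B$ and the selection gives the left side of \eqref{eq:score}. The right side follows from $\sum_{j,\ell}\ell\,r_{j,\ell}=1-\lambda$.
\end{proof}

This formula explains why adaptivity helps. To make $B_L$ have full row rank, we must remove a surplus of $m-n$ equations over unknowns. A block of size $\ell$ removes $\ell$ equations and one unknown, at a price of $u_\ell/(\ell-1)$ violated constraints per unit of surplus. Prange's algorithm pays $1/2$. The price for large $\ell$ is about $1/2-1/\sqrt{2\pi\ell}$, and it equals $33/80$, $25/64$ and $3/8$ for $\ell=6,5,3$. FGUM always pays the price for $\ell=D$.

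\section{Rank Bound}

It remains to control $\nu$. Let $h$ be the binary entropy function in nats, let $Y\sim\Bin(D,\lambda)$, and use the convention $0^0=1$. Define
\begin{align*}
\Phi(\theta)&=\lambda\,h\Big(\frac{1-\theta}2\Big)-(R-\rho)\ln2+R\,\E\ln(1+\theta^Y),\\
\Psi(\delta)&=\frac k2\ln(D-1)-\Big(\frac k2-1\Big)\Big(1+\ln\frac1\delta\Big)+(k-1)\delta .
\end{align*}

\begin{theorem}[Rank bound]\label{thm:rank}
Suppose that $\delta=0$, or that $0<\delta<\lambda/2$ and $\Psi(\delta)\le0$. Put $\theta_0=1-2\delta/\lambda$. Then
\[
\nu\le\frac1{\ln2}\max\Big\{0,\ \max_{0\le\theta\le\theta_0}\Phi(\theta)\Big\}.
\]
\end{theorem}

\section{Proof of Rank Bound}

\subsection{Technical Lemmas}

Write $\ell_i=|N(i)\cap L|$ for the final live degree of variable $i$.

\begin{lemma}\label{lem:lln}
With probability $1-o(1)$ the following hold. For all $j$ and $\ell$, we have $|L_j|=(\lambda_j+o(1))m$, and layer $j$ contributes $(r_{j,\ell}+o(1))m$ blocks of size $\ell$. Moreover, uniformly over nonincreasing functions $\psi:\{0,\dots,D\}\to[0,1]$,
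\begin{equation}\label{eq:domination}
\sum_{i\notin F}\psi(\ell_i)\le\big(R\,\E\psi(Y)+o(1)\big)m .
\end{equation}
\end{lemma}
\begin{proof}
Layer $j$ is independent of $L_{j-1}$. Given $|L_{j-1}|=(\lambda_{j-1}+o(1))m$, the live degrees of any two of its variables therefore converge to independent $\Bin(D,\lambda_{j-1})$ variables. Chebyshev's inequality and induction on $j$ give the first two claims.

Now condition on the first $j$ layers and their selections. The later rounds treat the elements of $L_j$ symmetrically, so $L$ is a uniformly random subset of $L_j$ given its size. An unreserved variable of layer $j$ with live degree $\ell$ has $\ell$ constraints in $L_j$. Its final degree is thus asymptotically $\Bin(\ell,\lambda/\lambda_j)$, and these degrees are asymptotically pairwise independent. There are at most $(b_\ell(\lambda_{j-1})+o(1))m/D$ such variables. By Chebyshev's inequality again, the number of unreserved variables in layer $j$ with final degree $\ell'$ is at most
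\[
\big(b_{\ell'}(\lambda\lambda_{j-1}/\lambda_j)+o(1)\big)\,m/D .
\]
Since $\lambda\lambda_{j-1}/\lambda_j\ge\lambda$, this binomial law stochastically dominates that of $Y$. Summing over the $k$ layers gives \eqref{eq:domination}.
\end{proof}

The set $L$ depends on all the layers. The next lemma shows that the layers nonetheless remain independent on $L$.

\begin{lemma}\label{lem:uniform}
Condition on the \emph{history}, consisting of $F$, the blocks $O_i$, and the numbers $\ell_i$. Then the $k$ ordered partitions of $L$ formed by the sets $N(i)\cap L$ are independent, and each is uniform given its block sizes.
\end{lemma}
\begin{proof}
Take a permutation of $[m]$ that fixes every element outside $L$, and apply it to the partition of layer $j$ alone. This preserves the law of $B$. Because $L\subseteq L_{j-1}$, it preserves the live degrees in round $j$, so the same random coins reserve the same variables. Their neighborhoods avoid $L$ and are unchanged. Hence the whole history is unchanged. The conditional law is therefore invariant under a separate permutation of $L$ in each layer. These permutations act transitively on the $k$-tuples of ordered partitions with the given block sizes.
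\end{proof}

The last lemma is a form of Gallager's weight enumerator estimate \cite{G63}.

\begin{lemma}\label{lem:low}
If $\Psi(\delta)\le0$, the expected number of words in $C^\perp$ of weight at most $\delta m$ is at most $(m+1)^k$.
\end{lemma}
\begin{proof}
Let $w=\omega m$ with $0<\omega\le\delta$. The expected number of words of weight $w$ is $\binom mw^{1-k}A_w^k$, where $A_w$ is the coefficient of $z^w$ in $\big(\sum_t\binom D{2t}z^{2t}\big)^{m/D}$. We have $\binom D{2t}\le\binom D2^t/t!$. Taking $z^2=\omega/(D-1)$ therefore gives
\[
A_w\le z^{-w}\exp\big((D-1)mz^2/2\big)=\big(e(D-1)/\omega\big)^{w/2}.
\]
Also $\binom mw\ge e^{mh(\omega)}/(m+1)$ and $h(\omega)\ge\omega\ln(1/\omega)+\omega(1-\omega)$. The expected number is thus at most $(m+1)^{k-1}e^{w\Psi(\omega)}$. Since $\Psi$ is increasing, this is at most $(m+1)^{k-1}$. Now sum over $w$ and include the zero word.
\end{proof}

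\subsection{Applying the Lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $M=|L|$. The words of $C^\perp$ supported in $L$ form a linear code of size $K=2^{M-\rank B_L}$. Their mean weight is at most $M/2$. By Markov's inequality, at least $K/(M+1)$ of them have weight at most $M/2$, so it suffices to count these. Weights up to $\delta m$ are covered by Lemma~\ref{lem:low}, or trivially if $\delta=0$.

Fix a history that satisfies Lemma~\ref{lem:lln}, and let $\delta m<w\le M/2$. Put $\theta=1-2w/M$, so that $0\le\theta\le\theta_0+o(1)$. Choose each element of $L$ independently with probability $w/M$. The chosen set meets every block of a given layer evenly with probability $\prod_i(1+\theta^{\ell_i})/2$, where $i$ ranges over that layer. It has size exactly $w$ with probability at least $1/(M+1)$. By Lemma~\ref{lem:uniform}, the conditional expected number of words of weight $w$ supported in $L$ is therefore at most
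\[
\binom Mw(M+1)^k\prod_{i\notin F}\frac{1+\theta^{\ell_i}}2\ \le\ \exp\big(m(\Phi(\theta)+o(1))\big).
\]
The inequality uses $n-|F|=(R-\rho+o(1))m$ and \eqref{eq:domination} with $\psi(\ell)=\ln(1+\theta^\ell)$.

Sum over $w$, and use the continuity of $\Phi$ and Markov's inequality. With probability $1-o(1)$ we obtain
\[
\frac{\ln K}{m}\le\max\Big\{0,\max_{0\le\theta\le\theta_0}\Phi(\theta)\Big\}+o(1).
\]
Since $\log_2K\le m$ always, the same bound holds in expectation.
\end{proof}

\section{Layered Prange}\label{sec:classical}

AFGUM has a classical counterpart, which we call Layered Prange. Select the blocks as in Definition~\ref{def:schedule}. Solve the equations in $L'$, without looking at the other entries of $\bv v$. Then visit the reserved variables in the reverse order of the layers, from $k$ down to $1$, and set each $x_i$ to satisfy a majority of $O_i$.

\begin{proposition}
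For every $B$ and every selection of blocks, the expected number of constraints violated by Layered Prange equals \eqref{eq:violated}.
\end{proposition}
\begin{proof}
Reserved variables do not occur in $L$. Hence the equations in $L'$ stay satisfied, and each equation in $L\setminus L'$ holds with probability $1/2$. A constraint in $O_i$ was live when $i$ was reserved, so its other reserved variables lie in later layers. They have been fixed by the time $i$ is visited. At that time the bits $\bv v_{O_i}$ have not been examined and are uniform. The majority rule therefore leaves $u_{|O_i|}$ violations in expectation, and no subsequent step affects $O_i$.
\end{proof}

\section{Comparison with FGUM}

The score of Regev+FGUM and Turbo Prange is $1-(1-e_{\max})u_D/D$, where $e_{\max}$ is the largest recoverable fraction of erased first-layer blocks \cite[\S\S5, 8]{S26}. Asymptotically, the $e_{\max}m$ erased bits meet at most $(e_{\max}+k-1)m/D$ checks. Hence $e_{\max}\le(k-1)/(D-1)$, and their score is at most
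\begin{equation}\label{eq:fgum}
1-\frac{D-k}{D-1}\cdot\frac{u_D}D\ \le\ \frac{1+R}2+\frac{1-R}{\sqrt{2\pi D}}+O(D^{-3/2}).
\end{equation}
At the four pairs of Table~\ref{tab:scores}, the left side is at most $0.93125$, $0.94271$, $0.89621$ and $0.94811$. Our comparisons thus do not depend on the accuracy of the estimate of $e_{\max}$ in \cite{S26}.

\subsection{Finite $k$ and $D$}

\begin{theorem}\label{thm:finite}
Regev+AFGUM and Layered Prange have scores at least $0.9353$, $0.9439$, $0.9012$ and $0.9504$ at $(k,D)=(5,6)$, $(6,7)$, $(6,8)$ and $(7,8)$, respectively.
\end{theorem}
\begin{proof}
We use a single block size $\ell$ in each layer and specify $r_{j,\ell}$ directly. By \eqref{eq:recursion}, this defines a schedule provided that $r_{j,\ell}\le b_\ell(\lambda_{j-1})/D$. In the table below, each entry has the form $\ell:r_{j,\ell}$, with $r_{j,\ell}$ in units of $10^{-4}$. The bound $b_\ell(\lambda_{j-1})/D$ follows in parentheses, in the same units and rounded down. For $j=1$ this bound is $1/D$.
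\begin{center}
\begin{tabular}{c|llll}
$j$ & $(5,6)$ & $(6,7)$ & $(6,8)$ & $(7,8)$\\
\hline
1 & $6:10$ & $7:33$ & $8:18$ & $8:2$\\
2 & $5:58\ (58.2)$ & $5:14\ (14.2)$ & $7:123\ (130.0)$ & $7:15\ (15.8)$\\
3 & $5:250\ (292.8)$ & $5:23\ (23.3)$ & $5:41\ (41.8)$ & $7:91\ (111.1)$\\
4 & $3:80\ (80.9)$ & $5:41\ (41.9)$ & $5:65\ (65.07)$ & $5:20\ (20.5)$\\
5 & $3:112\ (112.8)$ & $5:83\ (83.9)$ & $5:109\ (110.0)$ & $5:28\ (28.2)$\\
6 & & $5:147\ (186.3)$ & $5:194\ (196.2)$ & $5:41\ (41.1)$\\
7 & & & & $5:61\ (64.2)$
\end{tabular}
\end{center}

We apply Theorem~\ref{thm:rank} with $\delta=0.11$. In the four cases $\Psi(\delta)$ is less than $-0.34$, $-0.48$, $-0.02$ and $-0.54$. Write $b_\ell=b_\ell(\lambda)$. For $0\le\theta\le\theta_0$ we have $h(\frac{1-\theta}2)\le\ln2-\theta^2/2$ and
\[
\E\ln(1+\theta^Y)\le b_0\ln2+b_1\theta+\frac{\theta^2}{\theta_0^2}\sum_{\ell\ge2}b_\ell\theta_0^\ell
\le b_0\ln2+b_1\theta+\frac{\theta^2}{\theta_0^2}(1-2\delta)^D .
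\]
The last step uses $1-\lambda+\lambda\theta_0=1-2\delta$. It follows that
\[
\Phi(\theta)\le(\lambda+\rho-R+Rb_0)\ln2+Rb_1\theta-\kappa\theta^2,\qquad
\kappa=\frac\lambda2-\frac{R\,(0.78)^D}{\theta_0^2}.
\]
When $\kappa>0$, maximizing the quadratic gives
\[
\nu\le\max\{0,\ \lambda+\rho-R+\Delta\},\qquad \Delta=Rb_0+\frac{(Rb_1)^2}{4\kappa\ln2}.
\]
We have $u_3=\frac34$, $u_5=\frac{25}{16}$, $u_6=\frac{33}{16}$, $u_7=\frac{77}{32}$ and $u_8=\frac{93}{32}$. The schedules then give the following values.
\begin{center}
\begin{tabular}{c|cccccc}
$(k,D)$ & $\lambda$ & $\rho$ & $\kappa\ge$ & $10^4\Delta\le$ & $10^4\nu\le$ & $10^4\sum r_{j,\ell}u_\ell\le$\\
\hline
$(5,6)$ & 0.7824 & 0.0510 & 0.027 & 1.4 & 2.1 & 645.9\\
$(6,7)$ & 0.8229 & 0.0341 & 0.13 & 0.1 & 0 & 560.7\\
$(6,8)$ & 0.6950 & 0.0550 & 0.12 & 0.6 & 0.6 & 987.4\\
$(7,8)$ & 0.8492 & 0.0258 & 0.20 & 0.1 & 0.1 & 495.3
\end{tabular}
\end{center}
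Substituting the last two columns into \eqref{eq:score} proves the theorem.
\end{proof}

\subsection{Large $D$ Asymptotics}

The \emph{uniform schedule} reserves every variable with the same probability $p=1-R^{1/k}$. It has $\lambda_j=(1-p)^j$ and $\lambda=R$. Also $\rho=pR\le\ln(1/R)/D$.

\begin{theorem}\label{thm:large}
For all $3\le k<D$, the uniform schedule has $\nu=O(\ln D/D)$. With this schedule, Regev+AFGUM and Layered Prange have scores at least
\[
\frac{1+R}2+\frac{(1+R^{1/(2k)})(1-\sqrt R)}{\sqrt{2\pi D}}-O\Big(\frac{\ln D}D\Big).
\]
The implied constants are absolute.
\end{theorem}
\begin{proof}
Since $\lambda=R$, we have $\Phi(\theta)=\rho\ln2+R\,\Gamma(\theta)$, where
\[
\Gamma(\theta)=h\Big(\frac{1-\theta}2\Big)-\ln2+\E\ln(1+\theta^Y)
\le\min\Big\{h\Big(\frac{1-\theta}2\Big),\ e^{-k(1-\theta)}-\frac{\theta^2}2\Big\}.
\]
The second bound uses $\E\theta^Y=(1-R(1-\theta))^D\le e^{-k(1-\theta)}$. For $\theta\le1/2$ this gives $\Gamma\le e^{-k/2}$. For $1/2\le\theta\le1-3/k$ it gives $\Gamma\le e^{-3}-1/8<0$. For $\theta\ge1-3/k$ the first bound gives $\Gamma\le h(3/(2k))$. Thus $\Gamma\le O(\ln k/k)$, and Theorem~\ref{thm:rank} with $\delta=0$ yields $\nu=O(\ln D/D)$.

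Stirling's formula gives $\mu_\ell=\sqrt{2\ell/\pi}+O(1)$. A binomial variable $Z$ with positive mean satisfies $\E|\sqrt Z-\sqrt{\E Z}|\le\E|Z-\E Z|/\sqrt{\E Z}\le1$. Therefore
\[
\frac12\sum_{j,\ell}r_{j,\ell}\mu_\ell
=\frac p{\sqrt{2\pi D}}\sum_{j=0}^{k-1}(1-p)^{j/2}+O(\rho)
=\frac{(1+\sqrt{1-p})(1-\sqrt R)}{\sqrt{2\pi D}}+O(\rho).
\]
Now apply \eqref{eq:score}.
\end{proof}

When $k/D\to R\in(0,1)$ the coefficient tends to $2(1-\sqrt R)$. This exceeds the coefficient in \eqref{eq:fgum} by the factor $2/(1+\sqrt R)$.

\section{Prange with Message Passing}\label{sec:mp}

Layered Prange sets each reserved variable once and ignores the constraints that it does not own. We now optimize the reserved variables jointly. In this section $R\in(0,1)$ is fixed, $c=\ln(1/R)$, and $D\to\infty$ with $k/D\to R$. The limit $m\to\infty$ is taken first. We use the uniform schedule $p=1-(k/D)^{1/k}$, for which $kp\to c$.

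Solve the equations in $L'$ as before, and fix the unreserved variables at the resulting values. For $a\notin L$, let $\partial a$ be the nonempty set of reserved variables in constraint $a$. In terms of the spins $\xi_i=(-1)^{x_i}$, this constraint reads $J_a\prod_{i\in\partial a}\xi_i=1$ for some sign $J_a$. Given $B$ and $F$, these signs are independent and uniform, because the elimination did not examine $\bv v$ outside $L'$. The expected number of satisfied constraints is
\begin{equation}\label{eq:split}
\tfrac12\,\E\big[m+\rank B_L+H(\xi)\big],\qquad
H(\xi)=\sum_{a\notin L}J_a\prod_{i\in\partial a}\xi_i .
\end{equation}
By Theorem~\ref{thm:large}, the first two terms contribute $(1+k/D)/2+o(D^{-1/2})$ to the score. It remains to make $H$ large. This is a mixed spin glass with an external field, and we adapt the method of \cite{M19,AMS21,Se21,AMS23,CHM23} to it.

\begin{definition}
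Let $W$ be a standard Brownian motion on $[0,1]$, and let $U$ be an independent uniform variable on $[0,1]$. For a bounded function $X$ of $(U,W)$, put
\[
Q_X(s)=\E\big[\,\E[X\mid U,W_{\le s}]^2\,\big].
\]
Call $X$ \emph{admissible} if it takes values in $\{\pm1\}$ and $R^{1-Q_X(s)}\ge s$ for all $s\in[0,1]$. Define
\[
g(R)=c\sqrt{\pi/2}\ \sup_{X\text{ admissible}}\E[XW_1].
\]
\end{definition}

\begin{theorem}\label{thm:mp}
For every $\epsilon>0$ there is a classical polynomial-time algorithm whose score, as $D\to\infty$ with $k/D\to R$, is at least
\[
\frac{1+k/D}2+\frac{g(R)-\epsilon-o(1)}{\sqrt{2\pi D}} .
\]
With $\gamma=2c/\pi$, the function $g$ satisfies
\begin{align}
g(R)&\ge c\,(1+\gamma^2)^{1/4}\exp\big(-\tfrac\gamma2\arctan\gamma\big),\label{eq:g1}\\
g(R)&\ge2(1-\sqrt R),\label{eq:g2}\\
g(R)&\ge(1-o(1))\sqrt{\pi\ln\ln(1/R)}\qquad\text{as }R\to0.\label{eq:g3}
\end{align}
\end{theorem}

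\subsection{The Algorithm and Its Analysis}

\noindent\textbf{Step 1: Choose the update rules.} Take a nearly optimal admissible variable and a small $\eta>0$. Evaluate this variable on the Brownian motion $W_{(1-\eta)s}/\sqrt{1-\eta}$ in place of $W_s$. This multiplies $\E[XW_1]$ by $\sqrt{1-\eta}$. For $s\le1-\eta$, the new variable satisfies
\[
R^{1-Q_X(s)}\ge\max\{R,\ s/(1-\eta)\}\ge s+\eta R .
\]
Next approximate it in $L^2$ by a smooth $[-1,1]$-valued function of $U$ and finitely many values of $W$ on $[0,1-\eta]$, with bounded first and second derivatives. An $L^2$ error of $\epsilon'$ changes $Q_X$ by at most $2\epsilon'$ and $\E[XW_1]$ by at most $\epsilon'$. We thus obtain a smooth $X$ for which, writing $Q=Q_X$,
\begin{equation}\label{eq:margin}
c\sqrt{\pi/2}\ \E[XW_1]\ge g(R)-\epsilon/2,\qquad
R^{1-Q(s)}\ge s+\eta R/2\quad(0\le s\le1-\eta).
\end{equation}

Define $s_0=0$ and $s_{t+1}=R^{1-Q(s_t)}\le1$. By \eqref{eq:margin} there is a first index $T$ with $s_T>1-\eta$, and $s_0<s_1<\dots<s_T$. On $[0,s_T]$, the path $W$ is the linear interpolation of its values at these times plus independent Brownian bridges. Let $\Omega$ consist of $U$ and the bridges. Then
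\[
X_t:=\E[X\mid U,W_{\le s_t}]=f_t(W_{s_1},\dots,W_{s_t};\Omega)\qquad(0\le t\le T)
\]
for some $[-1,1]$-valued functions $f_t$. Their first and second derivatives in the first $t$ arguments are bounded uniformly in $\Omega$. We have $X_T=X$, and the martingale property gives
\begin{equation}\label{eq:martingale}
\E[X_tX_{t'}]=Q(s_{\min(t,t')}).
\end{equation}

\medskip\noindent\textbf{Step 2: Pass messages.} Give each reserved variable $i$ an independent copy $\Omega_i$ of $\Omega$. For $a\in N(i)$ and $t=0,1,\dots,T$, define
\[
\xi^t_{i\to a}=f_t(z^1_{i\to a},\dots,z^t_{i\to a};\Omega_i),\quad
\zeta^t_{a\to i}=J_a\prod_{i'\in\partial a\setminus i}\xi^t_{i'\to a},\quad
z^{t+1}_{i\to a}=\frac1{\sqrt D}\sum_{a'\in N(i)\setminus a}\zeta^t_{a'\to i}.
\]
Let $z^t_i$ be the corresponding sum over all of $N(i)$, and put $\bar\xi_i=f_T(z_i^1,\dots,z_i^T;\Omega_i)$. Round these numbers independently to signs $\xi_i$ with means $\bar\xi_i$. Since $H$ is multilinear, rounding preserves its expectation. The Lipschitz rules $f_t$ and the number of rounds do not depend on $m$. A precision independent of $m$ therefore suffices, and the other half of $\epsilon$ absorbs the resulting error.

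For any fixed radius, the neighborhood of a random vertex in the Tanner graph is a tree with probability $1-o(1)$ \cite[Appendix B]{S26}. We may therefore analyze the messages on the $(k,D)$-regular tree, with each variable reserved independently with probability $p$.

\begin{lemma}\label{lem:evolution}
As $D\to\infty$, the vector $(z^1_{i\to a},\dots,z^T_{i\to a})$ converges in law to $(W_{s_1},\dots,W_{s_T})$. Moreover, $\E[\zeta^t_{a\to i}\zeta^{t'}_{a\to i}]\to s_{\min(t,t')+1}$ for $0\le t,t'\le T$.
\end{lemma}
\begin{proof}
Suppose that the first $q$ coordinates converge as claimed, which is vacuous for $q=0$. They are independent of $\Omega_i$. By \eqref{eq:martingale}, it follows that $\E[\xi^t_{i\to a}\xi^{t'}_{i\to a}]\to Q(s_{\min(t,t')})$ for $t,t'\le q$. The $k-1$ other branches at a constraint are independent, so
\[
\E[\zeta^t_{a\to i}\zeta^{t'}_{a\to i}]
=\big(1-p+p\,\E[\xi^t_{i\to a}\xi^{t'}_{i\to a}]\big)^{k-1}
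\longrightarrow R^{1-Q(s_{\min(t,t')})}=s_{\min(t,t')+1}.
\]
The vectors $(\zeta^0_{a'\to i},\dots,\zeta^q_{a'\to i})$ are bounded, independent and identically distributed as $a'$ varies. They are centered because of the factor $J_{a'}$. If $q<T$, the central limit theorem shows that the first $q+1$ coordinates converge to a centered Gaussian vector with the covariance of $(W_{s_1},\dots,W_{s_{q+1}})$. This completes the induction.
\end{proof}

\noindent\textbf{Step 3: Evaluate the objective.} Fix a constraint $a$, and suppose that $\partial a$ is nonempty. We have $z^t_i=z^t_{i\to a}+D^{-1/2}\zeta^{t-1}_{a\to i}$. Taylor expansion gives
\[
J_a\prod_{i\in\partial a}\bar\xi_i
=J_a\prod_{i\in\partial a}\xi^T_{i\to a}
+\frac1{\sqrt D}\sum_{i\in\partial a}\sum_{t=1}^T
\partial_tf_T(z_{i\to a};\Omega_i)\,\zeta^{t-1}_{a\to i}\,\zeta^T_{a\to i}
+O\Big(\frac{|\partial a|^2}D\Big).
\]
The first term has mean zero, since $J_a$ is independent of the messages entering $a$. The error has mean $O(1/D)$, since $|\partial a|\sim\Bin(k,p)$. In the middle term, $(z_{i\to a},\Omega_i)$ is independent of the messages $\zeta_{a\to i}$. Each of the $k$ variables in $a$ is reserved with probability $p$, so Lemma~\ref{lem:evolution} yields
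\[
\lim_{D\to\infty}\sqrt D\,\lim_{m\to\infty}\frac{\E H(\xi)}m
=c\sum_{t=1}^Ts_t\,\E\big[\partial_tf_T(W_{s_1},\dots,W_{s_T};\Omega)\big]=c\,\E[XW_1].
\]
The last equality is Gaussian integration by parts, with $\E[W_{s_t}W_1]=s_t$. Together with \eqref{eq:split} and \eqref{eq:margin}, this proves the score claimed in Theorem~\ref{thm:mp}.

\subsection{Explicit Bounds on $g$}

For \eqref{eq:g1}, take $X=\sign(W_\sigma)$ with $0<\sigma\le1$. Then $Q_X(s)=1$ for $s\ge\sigma$. For $s\le\sigma$, two copies of $W_\sigma$ that are conditionally independent given $W_{\le s}$ have correlation $s/\sigma$. Hence $Q_X(s)=\frac2\pi\arcsin(s/\sigma)$. Writing $s=\sigma\cos\alpha$, we see that $X$ is admissible exactly when
\[
\sigma\,e^{\gamma\alpha}\cos\alpha\le1\qquad\text{for }0\le\alpha\le\pi/2 .
\]
The left side is largest at $\tan\alpha=\gamma$, so we may take $\sigma=\sqrt{1+\gamma^2}\,e^{-\gamma\arctan\gamma}$. Since $\E[XW_1]=\sqrt{2\sigma/\pi}$, we obtain $g(R)\ge c\sqrt\sigma$. This is \eqref{eq:g1}, which supplies the numerical values in the third row of Table~\ref{tab:constants}.

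For the other two bounds we use a biased threshold, in the spirit of the threshold algorithms studied in \cite{MH22}. Let $\tau\ge0$, and let $q$ be the probability that a standard Gaussian exceeds $\tau$. Put
\[
\beta=4q(1-q),\qquad S=R^{\beta U},\qquad X=\sign(W_S+\tau\sqrt S).
\]
Given $U$, the variable $X$ has mean $1-2q$, and it is determined by time $S$. Jensen's inequality and $(1-2q)^2=1-\beta$ give
\[
1-Q_X(s)\le\beta\Pr[S>s]\le\frac{\ln(1/s)}c ,
\]
so $X$ is admissible. Also $\E[XW_1]=\sqrt{2/\pi}\,e^{-\tau^2/2}\,\E\sqrt S$, and $\E\sqrt S=2(1-R^{\beta/2})/(\beta c)$. Therefore
\[
g(R)\ge\frac{2e^{-\tau^2/2}}\beta\,(1-R^{\beta/2}).
\]
Setting $\tau=0$ gives \eqref{eq:g2}. For \eqref{eq:g3}, choose $q=(\ln c)/c$ and let $c\to\infty$. Then $R^{\beta/2}\to0$ and $\tau=(1+o(1))\sqrt{2\ln c}$. The Gaussian tail bound $q\le e^{-\tau^2/2}/(\tau\sqrt{2\pi})$ shows that $2e^{-\tau^2/2}/\beta\ge\tau\sqrt{\pi/2}$. This completes the proof of Theorem~\ref{thm:mp}. \qed

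\subsection{An Upper Bound}

The following contraction argument, similar to that of \cite{Ma16}, limits what any other treatment of the reserved variables could achieve.

\begin{proposition}\label{prop:ceiling}
For every $B$ and $F$, we have $\E\max_\xi H(\xi)\le|F|\,\mu_D$. Consequently, with the uniform schedule and the unreserved variables fixed as above, no choice of the reserved variables gives $G>\ln(1/R)$ in \eqref{eq:form}.
\end{proposition}
\begin{proof}
Let $\chi(\xi)=\prod_{i\in\partial a}\xi_i$, and let the $J_{a,i}$ be new independent signs. We claim that for any real function $A$,
\[
\E\max_\xi\big[A(\xi)+J_a\chi(\xi)\big]\le\E\max_\xi\Big[A(\xi)+\sum_{i\in\partial a}J_{a,i}\xi_i\Big].
\]
Let $\xi$ and $\xi'$ be the maximizers on the left for $J_a=1$ and $J_a=-1$. Suppose that they differ in $w$ positions of $\partial a$, and put $\bar A=(A(\xi)+A(\xi'))/2$. The left side equals $\bar A+(\chi(\xi)-\chi(\xi'))/2$, which is at most $\bar A+\min\{w,1\}$. Restricting the maximum on the right to $\{\xi,\xi'\}$ bounds that side below by
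\[
\bar A+\frac12\,\E\Big|A(\xi)-A(\xi')+\sum_{i\in\partial a}J_{a,i}(\xi_i-\xi_i')\Big|\ \ge\ \bar A+\mu_w .
\]
Here we used the symmetry of the signs. Since $\mu_w\ge\min\{w,1\}$, the claim follows.

Applying the claim to one constraint at a time gives
\[
\E\max_\xi H(\xi)\le\E\max_\xi\sum_{i\in F}\xi_i\sum_{a\in N(i)}J_{a,i}=|F|\,\mu_D .
\]
Finally, $\rho\mu_D/2=(c+o(1))/\sqrt{2\pi D}$, so \eqref{eq:split} gives the second assertion.
\end{proof}

\section{Conclusions}

Feeding decoded parities forward gives a locally-quantum decoder that provably surpasses FGUM, at the benchmark pairs where FGUM led and at every fixed ratio $k/D$ for large degree. The tie with classical algorithms persists, and at large degree message passing moves the classical side ahead. A claim of quantum advantage in that regime must now be measured against $g(R)$ rather than $1-R$. We do not know whether a locally-quantum decoder can attain $g(R)$. Nor do we know whether any efficient algorithm can beat Prange's by more than order $D^{-1/2}$ at fixed $R$. Proposition~\ref{prop:ceiling} shows that better optimization of our reserved variables cannot do so.

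\begin{thebibliography}{99}
\bibitem{S26} N.~Shutty, A.~Mandal, S.~Ragavan, Q.~Buzet, A.~Chailloux, N.~C.~Rubin, A.~Khan, S.~Boulebnane, R.~Shaydulin, J.~Azariah, and S.~P.~Jordan. Optimization using locally-quantum decoders. arXiv:2604.24633, 2026.
\bibitem{P62} E.~Prange. The use of information sets in decoding cyclic codes. \emph{IRE Trans.\ Inf.\ Theory} 8(5):5--9, 1962.
\bibitem{JSW25} S.~P.~Jordan et al. Optimization by decoded quantum interferometry. \emph{Nature} 646:831--836, 2025.
\bibitem{CLZ22} Y.~Chen, Q.~Liu, and M.~Zhandry. Quantum algorithms for variants of average-case lattice problems via filtering. \emph{EUROCRYPT}, 2022.
\bibitem{CT24} A.~Chailloux and J.-P.~Tillich. The quantum decoding problem. \emph{TQC}, 2024.
\bibitem{BC25} Q.~Buzet and A.~Chailloux. Fine-grained unambiguous measurements. arXiv:2510.07298, 2025.
\bibitem{MSPJ26} A.~Mandal, N.~Shutty, H.~D.~Pfister, and S.~P.~Jordan. Affine filtering measurements and their applications to quantum decoding. arXiv:2606.07852, 2026.
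\bibitem{MPRP26} A.~Mandal, C.~Piveteau, J.~M.~Renes, and H.~D.~Pfister. Quantum message passing convergence and vanishing block-error probability for random LDPC codes. arXiv:2609.05857, 2026.
\bibitem{JNZ26} S.~P.~Jordan, Q.~T.~Nguyen, and L.~Zhou. Regev's reduction reaches reconstruction. arXiv:2611.10283, 2026.
\bibitem{A26} B.~Augustino et al. No exponential quantum advantage for decoded quantum interferometry with local quantum decoders. arXiv:2611.12718, 2026.
\bibitem{RU01} T.~J.~Richardson and R.~L.~Urbanke. Efficient encoding of low-density parity-check codes. \emph{IEEE Trans.\ Inf.\ Theory} 47(2):638--656, 2001.
\bibitem{M19} A.~Montanari. Optimization of the Sherrington--Kirkpatrick Hamiltonian. arXiv:1812.10897, 2018.
\bibitem{AMS21} A.~El Alaoui, A.~Montanari, and M.~Sellke. Optimization of mean-field spin glasses. arXiv:2001.00904, 2020.
\bibitem{Se21} M.~Sellke. Optimizing mean field spin glasses with external field. arXiv:2105.03506, 2021.
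\bibitem{AMS23} A.~El Alaoui, A.~Montanari, and M.~Sellke. Local algorithms for maximum cut and minimum bisection on locally treelike regular graphs of large degree. arXiv:2111.06813, 2021.
\bibitem{CHM23} A.~Chen, N.~Huang, and K.~Marwaha. Local algorithms and the failure of log-depth quantum advantage on sparse random CSPs. arXiv:2310.01563, 2023.
\bibitem{G63} R.~G.~Gallager. \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.
\bibitem{MH22} K.~Marwaha and S.~Hadfield. Bounds on approximating Max $k$XOR with quantum and classical local algorithms. \emph{Quantum} 6:757, 2022.
\bibitem{Ma16} A.~Maurer. A vector-contraction inequality for Rademacher complexities. \emph{ALT}, 2016.
\end{thebibliography}

\end{document}
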